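\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[A Mayer-Vietoris proof of the Dadarlat-Pennig torsion theorem]
{The Brauer group for strongly self-absorbing $C^*$-algebras: a Mayer-Vietoris proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat and Pennig proved, for the known strongly self-absorbing $C^*$-algebras $D$, that an orientable locally trivial field with fiber $D\otimes\K$ has a trivial tensor power exactly when it is the stabilization of a field with fiber $M_n(D)$. Their proof compares generalized cohomology theories built by infinite loop space methods. We replace these theories by a short induction based on the Mayer-Vietoris sequence for $K_0$. The same induction controls the prime factors of $n$, and it applies to every strongly self-absorbing $D$, without the Universal Coefficient Theorem.\\[3mm]
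{\it MSC:} 46L80, 46L85, 46M20
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact metrizable space $X$ and write $\K$ for the compact operators on $\ell^2$. By a \emph{field} we always mean a locally trivial continuous field of $C^*$-algebras. Fields over $X$ with fiber $\K$ are classified by their Dixmier-Douady invariant in $H^3(X,\Z)$ \cite{DD}. According to a theorem of Serre \cite[Thm.~1.6]{Gro}, this invariant has finite order if and only if the field is the stabilization of a field of matrix algebras.

Dadarlat and Pennig extended both results to fields $A$ with fiber $D\otimes\K$, where $D$ is strongly self-absorbing. In \cite{DP1} they classified the orientable ones by the first group of a cohomology theory $\bar E^*_D(X)$ and defined characteristic classes $\delta_k(A)$. The main result of the sequel \cite[Thm.~2.10]{DP2} concerns connected $X$ and the known examples of $D$. It says that four properties are equivalent: all $\delta_k(A)$ vanish; $A$ becomes trivial after tensoring with the universal UHF-algebra $M_\Q$; $A$ is the stabilization of a field with fiber $M_n(D)$; $A$ is orientable and has a trivial tensor power. A second theorem \cite[Thm.~2.11]{DP2} keeps track of the primes dividing $n$. The first one also identifies the Brauer group $Br_D(X)$ with the torsion subgroup of $\bar E^1_D(X)$ \cite[Thm.~2.15]{DP2}.

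In this paper we give a simpler proof of these results, see Theorems~\ref{thm:main} and~\ref{thm:brauer}. The difficulty lies in relating the tensor powers of $A$ to $A\otimes M_\Q$. In \cite{DP2} this is done by comparing the theories $\bar E^*_D\otimes\Q$ and $\bar E^*_{D\otimes M_\Q}$. That requires the infinite loop space structure on $B\Aut_0(D\otimes\K)$, its naturality in $D$, the homotopy groups of $\Aut_0(D\otimes\K)$ and, for $D=\C$, a splitting of $\bar E^*_\C$ off the theory for the Jiang-Su algebra $\ZZ$. The matrix size $n$ is then found with the help of the list of the known algebras $D$ and their ordered $K_0$-rings.

We need none of these steps. For $D\neq\C$, an oriented field is trivial as soon as its $K_0$-group contains a class of rank one. If the field is trivial over two closed sets that cover $X$, the obstruction to finding such a class lies in an explicit abelian group. Tensor powers of the field give powers of the obstruction, while tensoring with a UHF-algebra localizes the group. An induction over a finite cover now yields both implications at once, for any set of primes, see Proposition~\ref{prop:key}. The results on $C^*$-algebras that we quote all enter the original proof as well. For orientable fields the argument works for every strongly self-absorbing $D$, see Theorem~\ref{thm:general}. The cohomology theory remains only where the statements mention it, namely in the definition of the classes $\delta_k$ and of the group $\bar E^1_D(X)$.

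Several ingredients come from earlier work. The use of UHF-algebras for localization is due to Dadarlat and Pennig, and our proof of (a)$\Leftrightarrow$(b) in Theorem~\ref{thm:general} is theirs, except for the way the rank is fixed. The $K_0$-class of a transition function appears in \cite[Thm.~2.22]{DP1}. It was applied over suspensions by Pennig \cite{Pen} and by Ershov \cite{Ers}, who finds the possible matrix sizes for UHF fibers in that case and compares the additive order of a nilpotent class $z$ with the multiplicative order of $1+z$. The algebra in Lemma~\ref{lem:local} is of a kind familiar from Bass \cite{Bass}. Patching combined with the extraction of roots in $K_0$ is used in the proofs by Gabber \cite{Gab} and Hoobler \cite{Hoo} of the analogue of Serre's theorem for affine schemes. For $D=\C$ and finite complexes, the statement about primes is also in Antieau and Williams \cite{AW}.

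\section{Background and main result}

We identify a field $A$ with its $C^*$-algebra of sections and write $A(Y)$ for its restriction to a closed set $Y\subset X$. Isomorphisms and tensor products of fields are taken over $C(X)$. A separable unital $C^*$-algebra $D$ is \emph{strongly self-absorbing} if $d\mapsto d\otimes 1$ is approximately unitarily equivalent to an isomorphism $D\to D\otimes D$. Such algebras are simple and nuclear, and their class is closed under tensor products \cite{TW}. From now on $D$ denotes one of them, possibly $\C$. We fix a rank-one projection $e\in\K$ and put $e_D=1_D\otimes e$.

The following facts will be used.
\begin{itemize}
\item[(F1)] $\Aut(D)$ is contractible \cite[Thm.~2.3]{DP1}. Hence every field with fiber $D$ is trivial.

\item[(F2)] Let $D\neq\C$. Two full projections in $C(X)\otimes D\otimes\K$ with the same $K_0$-class are Murray-von Neumann equivalent, and every element of $K_1(C(X)\otimes D)$ is the class of a unitary in $C(X)\otimes D$. These are consequences of $\ZZ$-stability \cite{Win}, \cite[Thms.~1,~2]{Jiang}; see \cite[Thm.~2.1]{DP1}.

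\item[(F3)] A field $A$ with fiber $D\otimes\K$ is stable \cite{HRW}. By Brown's theorem \cite{Bro} there is therefore an isomorphism of fields $A\cong pM_N(A)p\otimes\K$ for every full projection $p\in M_N(A)$. Since $D$ is simple, $p$ is full if and only if it vanishes nowhere.

\item[(F4)] (Patching, \cite[\S\S2--3]{Mil}.) Let $A$ be a field over $X=Y\cup Z$, with $Y,Z$ closed, and let $W=Y\cap Z$. Let $p$ and $q$ be projections in matrices over the unitizations $A(Y)^+$ and $A(Z)^+$. A partial isometry $v$ from $p|_W$ to $q|_W$ patches them to a projection $r(p,q,v)$ over $A^+$, whose restrictions are equivalent to $p$ and $q$. Its class is additive under direct sums and unchanged under homotopies of $v$. The Mayer-Vietoris sequence
\[
K_1(A(W))\xrightarrow{\ \partial\ }K_0(A)\to K_0(A(Y))\oplus K_0(A(Z))\to K_0(A(W))
\]
is exact, and $\partial[u]=[r(1,1,u)]-[1]$ for unitaries $u\in A(W)^+$.
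\end{itemize}

\begin{definition}
An \emph{orientation} of a field $A$ with fiber $D\otimes\K$ is a family of classes $\omega_x\in K_0(A(x))$, $x\in X$, such that near each point some trivialization of $A$ takes all $\omega_x$ to $[e_D]$. We call such trivializations \emph{oriented}. A class $\xi\in K_0(A)$ has \emph{rank} $n$ if $\xi(x)=n\omega_x$ for all $x$.
\end{definition}

The identity component $\Aut_0(D\otimes\K)$ consists of the automorphisms that fix $[e_D]$ \cite[Cor.~2.19]{DP1}. So $A$ has an orientation exactly when it is orientable in the sense of \cite{DP2}. Orientations pass to restrictions, to tensor products, and to $A\otimes E$ for $E$ strongly self-absorbing. If an oriented field is trivial, then it has a global oriented trivialization. Indeed, in any trivialization $x\mapsto\omega_x$ is locally constant with values of the form $[\alpha(e_D)]$, $\alpha\in\Aut(D\otimes\K)$, and we may compose with $\alpha^{-1}$ on each level set.

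\begin{lemma}\label{lem:rank}
Let $A$ be an oriented field with fiber $D\otimes\K$.
\begin{itemize}
\item[(i)] If $p\in M_N(A)$ is a full projection whose class has rank $n\geq1$, then $A\cong B\otimes\K$ for a field $B$ with fiber $M_n(D)$. If $n=1$, then $A$ is trivial.
\item[(ii)] If $D\neq\C$, then $A$ is trivial if and only if $K_0(A)$ contains a class of rank one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The corner $B=pM_N(A)p$ is locally trivial, since close projections are conjugate by a unitary that depends continuously on them. In an oriented trivialization $p(x)$ is equivalent to the sum of $n$ copies of $e_D$. This is clear for $D=\C$ and follows from (F2) otherwise. Thus $B(x)\cong M_n(D)$, and (F3) and (F1) apply.

(ii) A trivial field has the rank-one class $[e_D]$. For the converse, it suffices by (i) to represent a given class $\xi$ of rank one by a full projection. By continuity of $K_0$, finitely many closed sets cover $X$ on each of which $\xi=[e_D]$ in an oriented trivialization. Adding these sets one at a time, we may assume that $X=Y\cup Z$, that $\xi|_Y=[p]$ with $p$ full, and that $A(Z)=C(Z)\otimes D\otimes\K$ with $\xi|_Z=[q]$, $q=e_D$.

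Over $W=Y\cap Z$ there is a partial isometry $v$ from $p$ to $q$, by (F2). The class $\xi-[r(p,q,v)]$ vanishes on $Y$ and on $Z$. By (F4) and (F2) it equals $\partial[u]$, where $u=w+1-q$ for a unitary $w$ of $qA(W)q=C(W)\otimes D$. The usual rotation gives a homotopy from $wv\oplus1$ to $v\oplus u$. Hence
\[
[r(p,q,wv)]=[r(p,q,v)]+\partial[u]=\xi .
\]
The restrictions of $r(p,q,wv)$ are equivalent to $p$ and $q$, so it is a full projection in matrices over $A$.
\end{proof}

From now on $S$ is a multiplicatively closed set of positive integers with an element larger than $1$. For an abelian group $G$ put $S^{-1}G=G\otimes\Z[S^{-1}]$. The UHF-algebra $M_S=\bigotimes_{m\in S}M_m(\C)$ is strongly self-absorbing and absorbs $M_m(\C)$ for $m\in S$. By continuity, $K_0(C\otimes M_S)=S^{-1}K_0(C)$ for every $C^*$-algebra $C$. The set of all positive integers gives $M_\Q$, and $S=\{l,l^2,\dots\}$ gives $M_{l^\infty}$.

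We identify $(D\otimes\K)^{\otimes2}$ with $D\otimes\K$ by an isomorphism $\psi$ that sends $e_D\otimes e_D$ to $e_D$. For $Y\subset X$ closed, the product $ab=\psi_*(a\otimes b)$ makes $R_D(Y)=K_0(C(Y)\otimes D\otimes\K)$ a commutative ring with unit $1=[e_D]$, independently of $\psi$ \cite[Sec.~2.4]{DP1}. Let $I_D(Y)$ be the ideal of classes that vanish at every point, and let $G_D(Y)=1+I_D(Y)$ be the set of classes of rank one.

\begin{lemma}\label{lem:local}
$G_D(Y)$ is a group under multiplication, and the inclusion $D\to D\otimes M_S$ induces an isomorphism $S^{-1}G_D(Y)\cong G_{D\otimes M_S}(Y)$.
\end{lemma}

\begin{proof}
Let $z\in I=I_D(Y)$. By continuity, $z$ vanishes on the members of a closed cover $V_1,\dots,V_t$ of $Y$. So $z$ comes from $K_0(C_0(Y\setminus V_i)\otimes D)$ for each $i$, and $z^t$ comes from $K_0(C_0(Y\setminus\bigcup_iV_i)\otimes D)=0$. Thus $I$ is a nil ideal and $1+I$ is a group.

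The ideal $I$ is the kernel of the map from $R_D(Y)$ to the locally constant functions $Y\to K_0(D)$. As localization is exact, $I_{D\otimes M_S}(Y)=S^{-1}I$. It remains to show, for any commutative nil ring $I$ and $J=S^{-1}I$, that both maps
\[
S^{-1}(1+I)\longrightarrow S^{-1}(1+J)\longleftarrow 1+J
\]
are bijective. Passing to a directed union, we may assume that the ring $I$ is finitely generated, hence nilpotent. The subgroups $1+I^k$ and $1+J^k$ then form finite filtrations, whose successive quotients are the additive groups $I^k/I^{k+1}$ and $S^{-1}(I^k/I^{k+1})$. Both maps are bijective on the quotients of the induced filtrations, and so they are bijective.
\end{proof}

Let $X=Y\cup Z$ be a closed cover, let $W=Y\cap Z$, and put
\[
H_D=G_D(W)\big/\big(G_D(Y)|_W\cdot G_D(Z)|_W\big).
\]
Lemma~\ref{lem:local} and the exactness of localization give
\begin{equation}\label{eq:H}
H_{D\otimes M_S}=S^{-1}H_D .
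\end{equation}
Suppose that an oriented field $A$ with fiber $D\otimes\K$ is trivial over $Y$ and over $Z$. Choose oriented trivializations, and let $g$ be the automorphism of $C(W)\otimes D\otimes\K$ that passes from the first to the second. We denote by $c(A)\in H_D$ the class of $g_*(1)\in G_D(W)$.

\begin{lemma}\label{lem:clutch}
The class $c(A)$ is independent of the oriented trivializations. It satisfies $c(A^{\otimes m})=c(A)^m$, and its image in $H_{D\otimes M_S}$ is $c(A\otimes M_S)$. If $D\neq\C$, then $A$ is trivial if and only if $c(A)=1$.
\end{lemma}

\begin{proof}
For $a\in R_D(W)$ we have $a\otimes1=1\otimes a$, because $\psi_*$ sends both sides to $a$. Applying $\psi_*\circ(g\otimes\mathrm{id})_*$ gives $g_*(a)=g_*(1)a$. This holds for any $C(W)$-linear automorphism, so $g\mapsto g_*(1)$ is multiplicative. A change of oriented trivializations therefore multiplies $g_*(1)$ by restrictions of elements of $G_D(Y)$ and $G_D(Z)$. The next two assertions follow by using the transition maps $g^{\otimes m}$ and $g\otimes\mathrm{id}_{M_S}$. Finally, by (F4), $K_0(A)$ has a class of rank one if and only if $g_*(1)\,a|_W=b|_W$ for some $a\in G_D(Y)$ and $b\in G_D(Z)$. This says that $c(A)=1$, and Lemma~\ref{lem:rank}(ii) completes the proof.
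\end{proof}

\begin{proposition}\label{prop:key}
Let $D\neq\C$ and let $A$ be an oriented field with fiber $D\otimes\K$. Then $A\otimes M_S$ is trivial if and only if $A^{\otimes m}$ is trivial for some $m\in S$.
\end{proposition}

\begin{proof}
We use induction on the size $t$ of a cover of $X$ by closed sets over which $A$ is trivial. The case $t=1$ is clear. For $t>1$ let $Z$ be one of the sets and $Y$ the union of the others. Suppose that one of the two conditions holds over $X$. By induction both hold over $Y$, and both hold over $Z$ for any $m$. So for some $m\in S$ the classes
\[
a=c(A^{\otimes m})\in H_D,\qquad b=c(A\otimes M_S)\in S^{-1}H_D
\]
are defined; here we use \eqref{eq:H}. Since $A^{\otimes m}\otimes M_S\cong(A\otimes M_S)^{\otimes m}$ as oriented fields, the image of $a$ in $S^{-1}H_D$ is $b^m$. By the definition of localization,
\[
b=1\iff b^m=1\iff a^k=1\text{ for some }k\in S.
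\]
By Lemma~\ref{lem:clutch}, this says that $A\otimes M_S$ is trivial if and only if $A^{\otimes mk}$ is trivial for some $k\in S$. Hence both conditions hold over $X$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $D$ be any strongly self-absorbing $C^*$-algebra and let $A$ be an orientable field with fiber $D\otimes\K$ over a compact metrizable space. These conditions are equivalent:
\begin{itemize}
\item[(a)] $A\otimes M_S$ is trivial.
\item[(b)] $A\cong B\otimes\K$ for a field $B$ with fiber $M_n(D)$, for some $n\in S$.
\item[(c)] $A^{\otimes m}$ is trivial for some $m\in S$.
\end{itemize}
The implication {\rm(b)}$\Rightarrow${\rm(a)} does not require orientability.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a) The field $B\otimes M_S$ has fiber $D\otimes M_S$, so it is trivial by (F1).

(a)$\Rightarrow$(b) Fix an orientation $\omega$. An oriented trivialization of $A\otimes M_S$ provides a full projection whose class has rank one. It lies at distance less than $1$ from a projection $p\in A\otimes M_l(\C)$ with $l\in S$. Then $p$ is full and $[p(x)]/l=\omega_x$ in $S^{-1}K_0(A(x))$. In other words, $[p(x)]-l\omega_x$ is annihilated by an element of $S$. This difference is locally constant in oriented trivializations, so by compactness a single $k\in S$ annihilates it for all $x$. The sum of $k$ copies of $p$ has rank $kl\in S$, and Lemma~\ref{lem:rank}(i) gives (b).

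(a)$\Leftrightarrow$(c) For $D\neq\C$ this is Proposition~\ref{prop:key}. Let $D=\C$. If (c) holds for $A$, it holds for $A\otimes M_S$, and the proposition shows that $A\otimes M_S\otimes M_S\cong A\otimes M_S$ is trivial. If (a) holds, take $B$ and $n$ as in (b). The projection of $(\C^n)^{\otimes n}$ onto the line $\Lambda^n\C^n$ commutes with $u^{\otimes n}$ for all $u\in U(n)$. It therefore defines a projection of rank one in $B^{\otimes n}$, and $A^{\otimes n}$ is trivial by Lemma~\ref{lem:rank}(i).
\end{proof}

To obtain the theorem in the form given in \cite{DP2}, we recall the characteristic classes of a field $A$ with fiber $D\otimes\K$. The elements $[\alpha(e_D)]$, $\alpha\in\Aut(D\otimes\K)$, form the group $K_0(D)^\times_+$ of positive units \cite[Cor.~2.19]{DP1}. If $g_{ij}$ are transition functions of $A$, then $\delta_0(A)\in H^1(X,K_0(D)^\times_+)$ is the class of the \v Cech cocycle $[g_{ij}(e_D)]$. It vanishes if and only if $A$ is orientable, since a bounding cochain lifts to locally constant automorphisms by which the trivializations can be corrected.

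Suppose now that $D$ satisfies the Universal Coefficient Theorem (UCT), as all the algebras in \cite[Thm.~2.10]{DP2} do. Then $K_0(D)$ is torsion free, and $D\otimes M_\Q\otimes\OO_\infty\cong M_\Q\otimes\OO_\infty$ unless $D\cong\OO_2$ \cite[Sec.~5]{TW}. Fields with fiber $M_\Q\otimes\OO_\infty\otimes\K$ are classified in \cite{DP1} by the group
\[
H^1(X,\Q^\times)\oplus\bigoplus_{k\geq1}H^{2k+1}(X,\Q).
\]
The first coordinate of $A\otimes M_\Q\otimes\OO_\infty$ is the image of $\delta_0(A)$. The others are by definition the classes $\delta_k(A)$, $k\geq1$ \cite[Def.~4.6]{DP1}. For $D\cong\OO_2$ all the classes are taken to be zero.

\begin{theorem}[{\cite[Thms.~2.10 and 2.11]{DP2}}]\label{thm:main}
Suppose that $D$ is strongly self-absorbing and satisfies the UCT. For any field $A$ with fiber $D\otimes\K$ over a compact metrizable space, these conditions are equivalent:
\begin{itemize}
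\item[(1)] All the classes $\delta_k(A)$, $k\geq0$, vanish.
\item[(2)] $A\otimes M_\Q$ is trivial.
\item[(3)] $A\cong B\otimes\K$ for a field $B$ with fiber $M_n(D)$, for some $n\geq1$.
\item[(4)] $A$ is orientable and $A^{\otimes m}$ is trivial for some $m\geq1$.
\end{itemize}
For $l\geq2$, conditions {\rm(2)--(4)} remain equivalent if $M_\Q$ is replaced by $M_{l^\infty}$ and $n$ and $m$ are required to be powers of $l$.
\end{theorem}

\begin{proof}
Both versions of (2)$\Leftrightarrow$(3)$\Leftrightarrow$(4) follow from Theorem~\ref{thm:general}, once we know that $A$ is orientable whenever $A\otimes M_S$ is trivial. Since $K_0(D)$ is torsion free, $U=K_0(D)^\times_+$ is a subgroup of $U'=K_0(D\otimes M_S)^\times_+$. The map $H^1(X,U)\to H^1(X,U')$ is injective, because locally constant functions $X\to U'/U$ lift to $U'$. It sends $\delta_0(A)$ to $\delta_0(A\otimes M_S)=0$, so $A$ is orientable.

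(1)$\Leftrightarrow$(2) Either condition implies that $A$ is orientable, so we fix an orientation. If $D\cong\OO_2$, then $0\in K_0(A)$ has rank one, so $A$ is trivial and both conditions hold. Otherwise (1) says that $A\otimes M_\Q\otimes\OO_\infty$ is trivial. The inclusion $C\to C\otimes\OO_\infty$ is an isomorphism on $K_0$ for every $C^*$-algebra $C$, in particular for $A\otimes M_\Q$ and its fibers. So $A\otimes M_\Q\otimes\OO_\infty$ has a class of rank one if and only if $A\otimes M_\Q$ has one, and Lemma~\ref{lem:rank}(ii) applies.
\end{proof}

We end with the Brauer group. Let $X$ be connected. By \cite{DP1}, $\bar E^1_D(X)$ is the abelian group of isomorphism classes of orientable fields with fiber $D\otimes\K$ under the tensor product.

\begin{definition}[{\cite[Def.~2.13]{DP2}}]
Call a field \emph{negligible} if it is isomorphic to $pC(X,M_N(D))p$ for a full projection $p$. The monoid $Br_D(X)$ consists of the fields with fiber $M_n(D)$, $n\geq1$, under the tensor product, where $B_1$ and $B_2$ are identified if $B_1\otimes L_1\cong B_2\otimes L_2$ for some negligible $L_1$ and $L_2$.
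\end{definition}

\begin{theorem}[{\cite[Thm.~2.15]{DP2}}]\label{thm:brauer}
If $D$ satisfies the UCT, then $B\mapsto[B\otimes\K]$ induces an isomorphism
\[
Br_D(X)\cong\Tor\big(\bar E^1_D(X)\big)=\{a\in\bar E^1_D(X):\ \delta_k(a)=0\text{ for all }k\geq1\}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the two groups on the right coincide and consist exactly of the classes $[B\otimes\K]$. Stabilization is multiplicative, and negligible fields have trivial stabilization by (F3). So the map is a well-defined surjective homomorphism.

A field $L$ with fiber $M_n(D)$ and trivial stabilization is negligible. Indeed, it is the corner of $L\otimes\K\cong C(X)\otimes D\otimes\K$ cut out by the full projection $1_L\otimes e$, which is equivalent to a projection in some $C(X,M_N(D))$. Now let $B_1$ and $B_2$ have the same image, and choose $B$ whose image is its inverse. Then $L_1=B\otimes B_2$ and $L_2=B\otimes B_1$ are negligible, and $B_1\otimes L_1\cong B_2\otimes L_2$. This proves injectivity.
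\end{proof}

\end{document}
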